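\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\DeclarePairedDelimiter{\form}{\langle}{\rangle}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\JJ{\mathcal{J}}
\newcommand\BB{\mathcal{B}}
\newcommand\EE{\mathcal{E}}
\newcommand\FF{\mathcal{F}}
\newcommand\pls{\operatorname{PL}_+(S^1)}
\DeclareMathOperator\PL{PL}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\Homeo{Homeo}
\DeclareMathOperator\BP{BP}
\DeclareMathOperator\Fix{Fix}
\DeclareMathOperator\stab{stab}
\DeclareMathOperator\rot{rot}
\DeclareMathOperator\dist{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Breakpoint walls and the Torus Trichotomy]{Breakpoint walls and the Torus Trichotomy for PL actions of the circle}
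\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Torus Trichotomy Theorem of Dinamarca, Escayola, Kim and Koberda on finitely generated subgroups of $\pls$. In the main case we read word-hyperbolicity directly from the dynamics, and we show that the Gromov boundary is a circle by counting breakpoints. No annulus theorem, combination theorem or surface subgroup theorem is needed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}
In this paper we give a new proof of the structure theorem for finitely generated subgroups of $\pls$, the group of piecewise linear circle homeomorphisms that preserve orientation. Our terminology is as follows; the trivial group counts as both free and cyclic.

\begin{defn}
\begin{enumerate}
\item A \emph{virtually free} group is one that has a finitely generated free subgroup of finite index.
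\item A \emph{cocompact Fuchsian group} is a cocompact lattice in $\PSL_2(\R)$.
\item A group $G\le\pls$ \emph{has cyclic stabilizers} if $\stab_G(x)$ is cyclic for every $x\in S^1$.
\end{enumerate}
\end{defn}

The following result is due to Dinamarca, Escayola, Kim and Koberda.

\begin{thm}[Torus Trichotomy~\cite{DEKK}]\label{thm:main}
A finitely generated group $G\le\pls$ satisfies exactly one of the following.
\begin{enumerate}
\item\label{p:free} It is virtually free.
\item\label{p:fuchs} It is a central extension of a cocompact Fuchsian group by a finite cyclic group.
\item\label{p:z2} It contains $\Z^2$, has one end, and is not acylindrically hyperbolic.
\end{enumerate}
\end{thm}

Surface groups realize the second alternative by work of Ghys~\cite{GhysGV}. Matte Bon and Triestino~\cite{MBT} showed that this alternative does not occur inside Thompson's group $T$.

The proof in~\cite{DEKK} begins with the dynamics of one-ended groups without $\Z^2$. It then determines the commensurators of their cyclic subgroups, and shows by a separate commutator construction that $H\ast\Z$ does not embed in $\pls$ when $H$ is one-ended. These results feed a chain of theorems from geometric group theory. The Algebraic Annulus Theorem~\cite{DS} gives a splitting, which is acylindrical by~\cite{GL} and whose vertex groups are controlled using~\cite{AD}. The combination theorem~\cite{BF} gives hyperbolicity, and Wilton's theorem~\cite{Wilton} gives a surface subgroup, whose index is finite by a free product theorem for quasiconvex subgroups. The convergence group theorem finishes the argument.

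We keep the first and last of these steps and remove everything in between. A group with a noncyclic point stabilizer is quickly seen to satisfy alternative~\eqref{p:z2}, so the real content is the following statement.

\begin{thm}\label{thm:cyclic}
A finitely generated nonabelian subgroup of $\pls$ with cyclic stabilizers satisfies alternative~\eqref{p:free} or~\eqref{p:fuchs} of Theorem~\ref{thm:main}.
\end{thm}

If such a group $G$ is not virtually free, it contains a one-ended subgroup (Section~\ref{s:free}). This forces the whole of $G$ to be expanding and locally discrete (Section~\ref{s:dyn}), and hence word-hyperbolic (Section~\ref{s:hyp}). The main new observation comes in Section~\ref{s:boundary}. For a point $p\in S^1$, the jump of $\log Dg$ at $p$ is a function of $g\in G$ that changes only across a \emph{wall} in the Cayley graph, and this wall stays close to the cyclic group $\stab_G(p)$. Long elements have many breakpoints, so any two points of $\partial G$ are separated by the two ends of some wall. Hence $\partial G$ contains no theta-shaped graph, and it follows that $\partial G$ is a circle.

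The free product obstruction of~\cite{DEKK} is now a consequence rather than an ingredient, since $H\ast\Z$ is neither one-ended nor virtually free.

\begin{cor}[\cite{DEKK}]
No subgroup of $\pls$ has the form $H\ast\Z$ with $H$ finitely generated and one-ended.
\end{cor}

\subsection{Sources of the ideas}
No result of~\cite{DEKK} is assumed below, but several of its arguments are reused, with complete proofs. These are the use of one-endedness in Lemma~\ref{lem:jump}, the observation on abelian groups in Proposition~\ref{prop:stab}, and the degree argument in Proposition~\ref{prop:fuchs}. Section~\ref{s:dyn} shortens~\cite[Section 3]{DEKK} and extends it from a one-ended group to an ambient group; the estimate in Lemma~\ref{lem:expand} was adapted there from~\cite{DKN,FK}. Section~\ref{s:free} is Ghys's surface cutting argument~\cite{GhysEuler}, in the generality observed in~\cite[Section 5]{DEKK}.

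The route from expansion and local discreteness to hyperbolicity and a boundary map is due to Deroin~\cite{Deroin}, who treated analytic actions using a criterion of Nekrashevych~\cite{Nek}. Section~\ref{s:hyp} adapts it to maps with breakpoints. For PL virtual surface groups, the boundary map already appears in~\cite[Section 7]{DEKK}. Our walls are related to the commensurated sets of~\cite{Cornulier,LMBT}, and the study of a hyperbolic group through cut pairs in its boundary comes from Bowditch~\cite{BowCut}; we need no results from these three papers.

\section{Stabilizers, jumps and walls}\label{s:prelim}
We write $S^1=\R/\Z$, $I=[0,1]$, $B(x,r)=[x-r,x+r]$ and $[a,b]=a^{-1}b^{-1}ab$. The right and left derivatives of $g$ are $Dg$ and $D_-g$.

\subsection{Classical facts}
We refer to~\cite{GhysCircle} for the rotation number $\rot\colon\Homeo_+(S^1)\to\R/\Z$. It is invariant under conjugation, vanishes exactly on the maps with a fixed point, and is a homomorphism on every abelian or finite subgroup. If $f$ has a fixed point, then every periodic point of $f$ is fixed. Such an $f$ therefore fixes pointwise each finite set that it preserves, and $\Fix f^n=\Fix f$ for $n\ne0$. In particular, point stabilizers are torsion-free, and $\rot$ is injective on finite subgroups.

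\begin{thm}\label{thm:classical}
\begin{enumerate}
\item\label{p:holder} \textup{(H\"older; see~\cite{GhysCircle})} A subgroup of $\Homeo_+(S^1)$ that acts freely is abelian.
\item\label{p:bs} \textup{(\cite{BS,GS})} The group $\PL_+(I)$ has no subgroup isomorphic to $F_2$, and each of its nonabelian subgroups contains $\Z\wr\Z$.
\item\label{p:cent} \textup{(See~\cite{Matucci})} An element of $\PL_+(I)$ without interior fixed points has cyclic centralizer in $\PL_+(I)$.
\end{enumerate}
\end{thm}

A group is \emph{acylindrically hyperbolic} if it has an acylindrical action on a hyperbolic space with two independent loxodromic elements. The next two theorems contain all that we use about this notion.

\begin{thm}[{\cite[Theorem 1.1]{Osin}}]\label{thm:osin}
Let $G$ act acylindrically on a hyperbolic space. A subgroup of $G$ containing a loxodromic element is virtually cyclic or contains two independent loxodromic elements.
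\end{thm}

By ping-pong, high powers of two independent loxodromic elements generate a copy of $F_2$ whose nontrivial elements are all loxodromic.

\begin{thm}\label{thm:stallings}
Let $G$ be finitely generated with more than one end.
\begin{enumerate}
\item \textup{(\cite{Stallings})} The group $G$ acts on a tree without inversions, with finite edge stabilizers and with no fixed vertex. If $G$ is torsion-free, it is $\Z$ or a nontrivial free product.
\item \textup{(\cite[Corollaries 2.2 and 2.3]{MO})} The group $G$ is virtually cyclic or acylindrically hyperbolic.
\end{enumerate}
\end{thm}

\subsection{Noncyclic stabilizers}

\begin{prop}\label{prop:stab}
If $G\le\pls$ has a noncyclic point stabilizer, then $G$ contains $\Z^2$ and is not acylindrically hyperbolic.
\end{prop}

\begin{proof}
Regard this stabilizer as a subgroup of $\PL_+(I)$. By Theorem~\ref{thm:classical}\eqref{p:bs}, it contains a noncyclic abelian group $A$. Let $1\ne f\in A$, and let $U$ be one of the finitely many components of $I\setminus\Fix f$. The group $A$ permutes these components and respects their order, so it preserves $U$. Its restriction to $U$ is cyclic by Theorem~\ref{thm:classical}\eqref{p:cent}. Hence some $1\ne g\in A$ is the identity on $U$, and $\form{f,g}\cong\Z^2$. Since $f$ and $U$ were arbitrary, every point of $S^1$ is fixed by a nontrivial element of $A$.

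Suppose that $G$ acts acylindrically on a hyperbolic space with two independent loxodromic elements. H\"older's theorem, applied to a purely loxodromic copy of $F_2$, gives a loxodromic element $t$ that fixes a point $y\in S^1$. The group $\stab_G(y)$ contains no $F_2$, so it is virtually cyclic by Theorem~\ref{thm:osin}. Each of its nontrivial elements thus has a nontrivial power in $\form{t}$, and is loxodromic. One of these elements lies in $A$. By Theorem~\ref{thm:osin} again, the torsion-free abelian group $A$ is virtually cyclic, and hence cyclic. This is a contradiction.
\end{proof}

\subsection{The jump cocycle and its walls}
For $g\in\pls$ put $\JJ(g,p):=\log\bigl(Dg(p)/D_-g(p)\bigr)$. This is nonzero exactly on the finite set $\BP(g)$ of breakpoints of $g$. The chain rule gives
\begin{equation}\label{eq:cocycle}
\JJ(gh,p)=\JJ(g,hp)+\JJ(h,p).
\end{equation}
Since the step function $Dg$ has mean $1$, we also have
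\begin{equation}\label{eq:slope}
\sup|\log Dg|\le\sum_p|\JJ(g,p)|.
\end{equation}
Every finitely supported function on $S^1$ with sum zero equals $\JJ(\phi,\cdot)$ for some $\phi\in\pls$: integrate the positive step function of mean $1$ whose logarithm has these jumps.

Let $G\le\pls$ have a finite symmetric generating set $S$, and put $\BB:=\bigcup_{s\in S}\BP(s)$. We use the Cayley graph with edges $\{g,sg\}$ for $s\in S$. Its metric is denoted by $d$, and $G$ acts on it isometrically by $k\cdot g:=gk^{-1}$. The \emph{wall} of $p\in S^1$ is
$$W_p:=\{g\in G: gp\in\BB\}.$$
Three properties follow at once from this definition and~\eqref{eq:cocycle}.
\begin{enumerate}[(W1)]
\item If $g\notin W_p$ and $s\in S$, then $\JJ(sg,p)=\JJ(g,p)$.
\item The wall $W_p$ is a finite union of cosets $g\stab_G(p)$, and $W_{kp}=k\cdot W_p$.
\item Each vertex belongs to $W_p$ for exactly $|\BB|$ points $p$.
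\end{enumerate}

\begin{lem}\label{lem:jump}
Let $G\le\pls$ be finitely generated and one-ended, with cyclic stabilizers. Let $X\subseteq S^1$ be the set of points with trivial stabilizer.
\begin{enumerate}
\item\label{p:hol} If $g\in G$ fixes $p$, then $\JJ(g,p)=0$.
\item\label{p:bdd} The function $\JJ$ is bounded on $G\times S^1$.
\item\label{p:pot} There is a finitely supported $v\colon X\to\R$ with $\JJ(h,p)=v(p)-v(hp)$ for all $h\in G$ and $p\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the maximum of $|\JJ|$ on $S\times S^1$.

\eqref{p:hol} Let $a$ generate $\stab_G(p)$ and put $\alpha:=\JJ(a,p)$, so that $\JJ(ga^n,p)=\JJ(g,p)+n\alpha$. Suppose $\alpha\ne0$. Then $Y:=\{g:\JJ(g,p)\ge0\}$ and $G\setminus Y$ are both infinite. A vertex $g\in Y$ with a neighbor outside $Y$ lies in $W_p$ and satisfies $0\le\JJ(g,p)\le M$. By (W2) there are only finitely many such vertices, contrary to one-endedness.

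\eqref{p:bdd} By~\eqref{p:hol}, the value $\JJ(g,p)$ depends only on $p$ and $gp$. So we may assume that $g=s_n\cdots s_1$ is a shortest word sending $p$ to $gp$. The points $p_i:=s_i\cdots s_1p$ are then distinct, so at most $|\BB|$ terms of $\JJ(g,p)=\sum_i\JJ(s_i,p_{i-1})$ are nonzero. Thus $|\JJ(g,p)|\le M|\BB|$.

\eqref{p:pot} For $p\in X$ the wall $W_p$ is finite. By (W1) and one-endedness, $\JJ(g,p)$ takes a single value $v(p)$ for all but finitely many $g$. Letting $g\to\infty$ in~\eqref{eq:cocycle} gives $v(p)=v(hp)+\JJ(h,p)$. In particular, $v(hp)=0$ for all but finitely many $h$. Finally, $v$ vanishes outside the finitely many orbits that meet $\BB$.
\end{proof}

\section{Dynamics of groups with a one-ended subgroup}\label{s:dyn}
We consider two properties of a group $G\le\pls$, a form of local discreteness and a form of expansion.
\begin{itemize}
\item[(D)] For each $\epsilon>0$, only finitely many elements of $G$ map some interval of length at least $\epsilon$ affinely onto an interval of length at least $\epsilon$.
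\item[(E)] For each $x\in S^1$, some element of $G$ is affine with slope greater than $1$ on a neighborhood of $x$.
\end{itemize}
In view of~\eqref{eq:slope}, property (D) implies the following.
\begin{itemize}
\item[(D$'$)] For each $N$, only finitely many $g\in G$ satisfy both $|\BP(g)|\le N$ and $\sup|\JJ(g,\cdot)|\le N$.
\end{itemize}
The goal of this section is the next proposition.

\begin{prop}\label{prop:dyn}
Let $G\le\pls$ be a nonabelian group with cyclic stabilizers that contains a finitely generated one-ended subgroup $H$. Then some conjugate of $G$ in $\pls$ satisfies \textup{(D)} and \textup{(E)}.
\end{prop}

\subsection{Discreteness}

\begin{lem}\label{lem:discrete}
If $G\le\pls$ has cyclic stabilizers and the set $P:=\bigcup_{g\in G}\partial\Fix g$ is dense in $S^1$, then $G$ satisfies \textup{(D)}.
\end{lem}

\begin{proof}
Two nontrivial elements with a common fixed point are powers of one element of its stabilizer, so they have the same fixed set. As $P$ is dense, it follows that no nontrivial element is the identity on an interval. In particular, nontrivial elements have finite fixed sets.

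Suppose that (D) fails. By compactness, there are distinct $h_n\in G$ that are affine on a common interval and converge there to a nonconstant affine map. For large $n$, the elements $g_n:=h_{n+1}^{-1}h_n\ne1$ are then given on a smaller open interval $U$ by affine maps $\bar g_n$ of $\R$ that tend to the identity. We claim that each $p\in P\cap U$ is fixed by $\bar g_n$ for all large $n$. Applying this to two such points gives $\bar g_n=1$ and hence $g_n=1$, a contradiction.

Choose $1\ne h\in\stab_G(p)$. On some interval $(p,p+\delta)\subseteq U$, it agrees with a homothety $\bar h\ne1$ centered at $p$. For every word $w$ in two letters and all large $n$,
\begin{equation}\label{eq:words}
w(h,g_n)=1\iff w(\bar h,\bar g_n)=1.
\end{equation}
Indeed, take $x$ with $\bar h^jx\in(p,p+\delta)$ for $|j|\le|w|$. For large $n$, the successive images of $x$ under the letters of $w$ stay close to these points. Hence $w(h,g_n)$ and $w(\bar h,\bar g_n)$ agree near $x$, which gives~\eqref{eq:words}.

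Let $n$ be large, put $a:=[h,g_n]$ and $b:=[h,a]$, and define $\bar a,\bar b$ from $\bar h,\bar g_n$ in the same way. The maps $\bar a,\bar b$ and their conjugates are translations. So by~\eqref{eq:words}, $a$ commutes with $h^{-1}ah$, and $b$ commutes with $h^{-1}bh$. The first relation gives
$$\rot b=\rot(h^{-1}a^{-1}h)+\rot a=0,$$
so $b$ has a fixed point. If $b\ne1$, the second relation shows that $h^{-1}bh$ preserves the finite set $\Fix b$, and so fixes it pointwise. This means that $h$ preserves $\Fix b$, and so $h$ also fixes it pointwise. Then $h$ and $b$ lie in a common point stabilizer. In every case, therefore, $[h,b]=1$.

By~\eqref{eq:words} we get $[\bar h,\bar b]=1$. Since $\bar h$ commutes with no nontrivial translation, we deduce first $\bar b=1$ and then $\bar a=1$. Thus $\bar g_n$ commutes with $\bar h$ and fixes its center $p$.
\end{proof}

\subsection{Expansion}
A \emph{source} of $H\le\pls$ is a point fixed by an element of $H$ that is affine near that point with slope greater than $1$. We write $\BP(H):=\bigcup_{h\in H}\BP(h)$. This set is $H$--invariant by~\eqref{eq:cocycle}.

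\begin{lem}\label{lem:expand}
Let $H\le\pls$ be finitely generated. If $\BP(H)$ is nonempty and consists of sources, then $\BP(H)$ is dense and $H$ satisfies \textup{(E)}.
\end{lem}

\begin{proof}
Let $V\ne S^1$ be the complement of the closure of $\BP(H)$. We first show that if (E) fails at $x$, then $x\in V$. Such an $x$ is not a source, so its orbit misses $\BP(H)$, and $Dh(x)\le1$ for all $h\in H$.

Define $\BB$ using a finite symmetric generating set $S$ of $H$. Choose $0<R<1/2$ so that each $b\in\BB$ is fixed by some $g_b\in H$ that is affine on $B(b,R)$ with slope $\lambda_b>1$. Given $h\in H$ and $b\in\BB$, let $n\ge0$ be the least integer with $\lambda_b^n\dist(hx,b)\ge R$. Then $\lambda_b^nDh(x)=D(g_b^nh)(x)\le1$, and so
$$\dist(hx,b)\ge R\cdot Dh(x).$$
Consequently, if $h$ is affine on $(x-R,x+R)$, the image of this interval misses $\BB$, and $sh$ is affine on $(x-R,x+R)$ for each $s\in S$. By induction on word length, all of $H$ is affine there. Thus $x\in V$.

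It remains to see that $V$ is empty. Otherwise, let $U$ be a longest component of $V$, and let $x\notin V$ be an endpoint of $U$. Each $h\in H$ maps $U$ affinely onto a component of $V$, with slope at most $1$. So (E) fails at $x$, and $x\in V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dyn}]
Let $X$ and $v$ be given by Lemma~\ref{lem:jump} for $H$. Let $P$ be the invariant set of Lemma~\ref{lem:discrete} for $G$; it is nonempty by H\"older's theorem.

Suppose first that $X=S^1$. The formula $\JJ(h,p)=v(p)-v(hp)$ then bounds the number and the size of the jumps of $h$, uniformly over $H$. By~\eqref{eq:slope}, the slopes of elements of $H$ are bounded away from zero. A component of $S^1\setminus\overline P$ would have trivial stabilizer in $H$, as its endpoints do, so it would have infinitely many disjoint translates with lengths bounded away from zero. Hence $P$ is dense. Now Lemma~\ref{lem:discrete} and (D$'$) show that $H$ is finite, which is absurd.

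So $X\ne S^1$, and $v$ extends to a finitely supported function on $S^1$ with sum zero. Write this extension as $\JJ(\phi,\cdot)$. For $p\in X$ and $h\in H$ we have
$$\JJ(\phi h\phi^{-1},\phi p)=v(hp)+\JJ(h,p)-v(p)=0.$$
After conjugating $G$ by $\phi$, we may thus assume that each $b\in\BP(H)$ is fixed by some $1\ne h\in H$. By Lemma~\ref{lem:jump}\eqref{p:hol}, the map $h$ is affine near each of its fixed points. The interior of $\Fix h$ is therefore closed, and hence empty. So $Dh(b)\ne1$, and $b$ is a source. Also $\BP(H)\ne\varnothing$, since groups of rotations act freely. By Lemma~\ref{lem:expand}, property (E) holds for $H$ and hence for $G$, and sources are dense. As sources belong to $P$, Lemma~\ref{lem:discrete} gives (D).
\end{proof}

\section{Recognition of virtual freeness}\label{s:free}
The one-ended subgroup needed above is supplied by the following result.

\begin{prop}[\cite{GhysEuler,DEKK}]\label{prop:vfree}
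A finitely generated group $G\le\Homeo_+(S^1)$ is virtually free or has a finitely generated one-ended subgroup.
\end{prop}

\begin{proof}
Assume that there is no such subgroup. Let $\Sigma$ be a compact connected oriented surface of genus $g$ with boundary curves $c_1,\ldots,c_n$, where $n\ge1$. Let $\rho\colon\pi_1(\Sigma)\to G$ be a homomorphism for which each $\rho(c_i)$ has finite order. We show by induction on $3g+n$ that
$$\sum_i\rot\rho(c_i)=0\quad\text{in }\R/\Z.$$
If the image $L$ of $\rho$ is finite, this holds because $\rot$ is a homomorphism on $L$ and $\partial\Sigma$ is null-homologous.

Otherwise $L$ acts on a tree $T$ as in Theorem~\ref{thm:stallings}. Elements of finite order fix vertices. So there is a $\rho$--equivariant map $\widetilde\Sigma\to T$ that sends each boundary component to a vertex and is transverse to the midpoints of edges. The preimage of the midpoints projects to finitely many disjoint simple closed curves in $\Sigma$, whose images under $\rho$ have finite order. If each of these curves bounded a disk or were parallel to the boundary, one complementary component would carry all of $\pi_1(\Sigma)$, and $L$ would fix a vertex. So one of them does neither, and we cut $\Sigma$ along it. The induction hypothesis applies to the one or two resulting pieces. The two new boundary curves contribute opposite rotation numbers, and the formula follows.

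Taking $n=1$, we see that a product of commutators of finite order has rotation number zero, and so is trivial. Thus $[G,G]$ is torsion-free. The preimage $G_0\le G$ of a torsion-free finite-index subgroup of $G/[G,G]$ is then torsion-free as well. By Grushko's theorem, $G_0$ is a free product of finitely many finitely generated, freely indecomposable groups. Each nontrivial factor is $\Z$ by Theorem~\ref{thm:stallings}, so $G_0$ is free.
\end{proof}

\section{Recognition of hyperbolicity}\label{s:hyp}
This section is devoted to the following result. For standard facts on hyperbolic groups, see~\cite{GdH}.

\begin{prop}\label{prop:hyp}
A finitely generated group $G\le\pls$ satisfying \textup{(D)} and \textup{(E)} is word-hyperbolic, and there is a continuous $G$--equivariant map $\Omega\colon S^1\to\partial G$.
\end{prop}

\subsection{Merging of expansion rays}
By (E) and compactness, we can fix a finite set $\EE\subseteq G$ and constants $0<r<1/2$ and $0<c\le C$ with the following property. For each $y\in S^1$, some $u\in\EE$ is affine on a neighborhood of $B(y,r)$, with slope in $[e^c,e^C]$. We call such a $u$ \emph{admissible at $y$}; this is an open condition on $y$.

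For $x\in S^1$, an \emph{$x$--ray} is a sequence $\gamma=(g_0,g_1,\ldots)$ in $G$ such that each $g_{n+1}g_n^{-1}$ is admissible at $g_nx$. The \emph{height} $\beta_x(g):=\log Dg(x)$ grows by an amount in $[c,C]$ at each step. For $t\in\R$, let $\gamma(t)$ be the first term of height at least $t$. If $t\ge\beta_x(g_0)$, its height lies in $[t,t+C]$.

If $u$ is admissible at $y$, then $u^{-1}$ maps $B(uy,r)$ affinely into $B(y,r)$. Composing these maps, we see for $a=g_ng_0^{-1}$ and $y=g_0x$ that
\begin{equation}\label{eq:affine}
a\text{ maps }B\bigl(y,r/Da(y)\bigr)\text{ affinely onto }B(ay,r).
\end{equation}
Let $\FF\subseteq G$ be the finite set given by (D) for $\epsilon=re^{-2C}$.

\begin{lem}\label{lem:merge}
For each $k\in G$ there is a number $\tau$ with the following property. For all $x\in S^1$ and $g\in G$, and all $x$--rays $\gamma$ from $g$ and $\gamma'$ from $kg$, we have
$$\gamma'(t)\gamma(t)^{-1}\in\FF\qquad\text{whenever }t\ge\beta_x(g)+\tau.$$
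\end{lem}

\begin{proof}
Take $\tau\ge\sup|\log Dk|$ so large that each ball of radius $re^{-\tau}$ contains at most one breakpoint of $k$. Write $y=gx$, $\gamma(t)=ag$ and $\gamma'(t)=bkg$. Both $\gamma(t)$ and $\gamma'(t)$ have height in $[t,t+C]$, so
$$Da(y)\ge e^\tau\qquad\text{and}\qquad\sigma:=\frac{Db(ky)\,Dk(y)}{Da(y)}\in[e^{-C},e^C].$$
Put $\ell:=re^{-C}/Da(y)$. Let $U=[y,y+\ell]$ if $k$ has no breakpoint in $(y,y+\ell]$, and let $U=[y-\ell,y]$ otherwise. By the choice of $\tau$, in both cases $k$ is affine on $U$ with slope $Dk(y)$. The interval $kU$ has $ky$ as an endpoint, and its length is $re^{-C}\sigma/Db(ky)\le r/Db(ky)$. By~\eqref{eq:affine}, $a$ is affine on $U$ and $b$ is affine on $kU$. Hence $bka^{-1}$ maps $aU$ affinely onto $bkU$. These intervals have lengths $re^{-C}$ and $re^{-C}\sigma$, so $bka^{-1}\in\FF$.
\end{proof}

\subsection{Thin triangles and the boundary map}
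We use the ``guessing geodesics'' criterion of Masur--Schleimer~\cite{MS}, in Bowditch's form.

\begin{lem}[{\cite[Proposition 3.1]{BowUnif}}]\label{lem:guess}
Suppose that each pair of vertices $g,h$ of a connected graph is assigned a connected subgraph $L(g,h)$ containing both. Suppose there is a constant $A$ such that $L(g,h)$ has diameter at most $A$ whenever $d(g,h)\le1$, and such that $L(g,h)$ lies in the $A$--neighborhood of $L(g,k)\cup L(k,h)$ for all $g,h,k$. Then the graph is hyperbolic.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Choose the generating set $S$ to contain $\EE\cup\FF$. Fix $x\in S^1$, and fix one admissible element at each point of the circle. These choices determine an $x$--ray $\gamma_g$ from each $g\in G$, and we write $g[t]:=\gamma_g(t)$. For $t\le t'$ we have
\begin{equation}\label{eq:flow}
g[t][t']=g[t']\qquad\text{and}\qquad d(g[t],g[t'])\le1+(t'-t)/c.
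\end{equation}
Let $m(g,h)$ be the least integer $T\ge\max\{\beta_x(g),\beta_x(h)\}$ such that $d(g[t],h[t])\le1$ for all $t\ge T$. It exists by Lemma~\ref{lem:merge}. The same lemma, applied to the finitely many $k$ of length at most $2$, gives a constant $K$ such that
\begin{equation}\label{eq:K}
m(g,h)\le\min\{\beta_x(g),\beta_x(h)\}+K\qquad\text{whenever }d(g,h)\le2.
\end{equation}
Let $L(g,h)$ be the connected subgraph spanned by the vertices $g[t]$ and $h[t]$ with $t\le m(g,h)$. By~\eqref{eq:flow} and~\eqref{eq:K}, its diameter is uniformly bounded when $d(g,h)\le1$.

Given $g,h,k$, put $T:=\max\{m(g,k),m(k,h)\}$. Then $d(g[T],h[T])\le2$, and so
$$m(g,h)\le m(g[T],h[T])\le T+C+K.$$
Each vertex of $L(g,h)$ is thus uniformly close to some $g[t]$ or $h[t]$ with $t\le T$; by symmetry, consider $g[t]$. If $t\le m(g,k)$, then $g[t]\in L(g,k)$. Otherwise $m(g,k)<t\le m(k,h)$, and $g[t]$ is within distance $1$ of $k[t]\in L(k,h)$. By Lemma~\ref{lem:guess}, $G$ is hyperbolic.

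Now let $x$ vary, and allow all $x$--rays. The functions $\beta_x$ are uniformly Lipschitz on $G$, and an $x$--ray is an edge path along which $\beta_x$ grows by at least $c$ per step. So all rays are quasi-geodesics with uniform constants. By Lemma~\ref{lem:merge}, all $x$--rays converge to one point $\Omega(x)\in\partial G$. If $(g_n)$ is an $x$--ray, then $(g_nk^{-1})$ is a $kx$--ray, so $\Omega(kx)=k\cdot\Omega(x)$. Finally, any finite initial segment of an $x$--ray also begins an $x'$--ray for all $x'$ close enough to $x$. Hence $\Omega$ is continuous.
\end{proof}

\section{Walls and the boundary circle}\label{s:boundary}
Until the final subsection, we work under the following assumption.

\begin{hyp}\label{hyp:main}
The group $G\le\pls$ is finitely generated, is not virtually cyclic, has cyclic stabilizers, and satisfies \textup{(D)} and \textup{(E)}.
\end{hyp}

By Proposition~\ref{prop:hyp}, $G$ is a nonelementary hyperbolic group. So $\partial G$ is infinite, the action on it is minimal, and $\Omega$ is onto. As a metrizable continuous image of $S^1$, the space $\partial G$ is connected and locally connected, and its connected open subsets are arcwise connected~\cite[Chapter VIII]{Nadler}. In particular, $G$ is one-ended. Lemma~\ref{lem:jump}\eqref{p:bdd} and (D$'$) now give
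\begin{equation}\label{eq:many}
|\BP(g)|\to\infty\qquad\text{as }d(1,g)\to\infty.
\end{equation}

\subsection{Separation by walls}

\begin{lem}\label{lem:separate}
For all distinct $\xi,\eta\in\partial G$, there is a set of at most two points of $\partial G\setminus\{\xi,\eta\}$ that meets every arc from $\xi$ to $\eta$.
\end{lem}

\begin{proof}
By (W2), a nonempty wall $W_p$ is at finite Hausdorff distance from the cyclic group $\stab_G(p)$. Hence it is quasiconvex, and its limit set $\Lambda_p\subseteq\partial G$ has at most two points. Every nonempty wall is a translate of one of the finitely many $W_b$ with $b\in\BB$. So there is a constant $Q$, independent of $p$, such that every geodesic from a point of $W_p$ to a point of $W_p\cup\Lambda_p$ stays within distance $Q$ of $W_p$.

If $\zeta\in\partial G\setminus\Lambda_p$, then geodesics between vertices sufficiently close to $\zeta$ avoid $W_p$. By (W1), the function $\JJ(\cdot,p)$ is constant on these vertices. It therefore extends to a locally constant function on $\partial G\setminus\Lambda_p$. It suffices to find $p$ for which this function is defined at $\xi$ and $\eta$ and takes different values there.

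Let $(g_n)_{n\in\Z}$ be a geodesic from $\xi$ to $\eta$. By~\eqref{eq:cocycle}, the number of points $p$ with
\begin{equation}\label{eq:differ}
\JJ(g_N,p)\ne\JJ(g_{-N},p)
\end{equation}
is $|\BP(g_Ng_{-N}^{-1})|$, which tends to infinity with $N$ by~\eqref{eq:many}. By (W3), the number of $p$ for which $W_p$ comes within distance $Q$ of $g_N$ or $g_{-N}$ is bounded independently of $N$. So for large $N$, some $p$ satisfies~\eqref{eq:differ} and has $d(g_{\pm N},W_p)>Q$.

By (W1), this wall contains some $g_i$ with $|i|\le N$. By the choice of $Q$, it then contains no $g_j$ with $|j|\ge N$, and $\xi,\eta\notin\Lambda_p$. Thus $\JJ(\cdot,p)$ is constant along each of the two tails of the geodesic, and its values at $\eta$ and $\xi$ are the two sides of~\eqref{eq:differ}.
\end{proof}

\begin{lem}\label{lem:circle}
The boundary $\partial G$ is homeomorphic to a circle.
\end{lem}

\begin{proof}
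We first check that $\partial G\setminus\{\zeta\}$ is connected for every $\zeta$. Like every boundary point of a hyperbolic group, $\zeta$ is conical: there are $k_n\in G$ and distinct $\zeta_1,\zeta_2\in\partial G$ such that $k_n\cdot\zeta\to\zeta_1$, while $k_n\cdot\xi\to\zeta_2$ for all $\xi\ne\zeta$. Let $V$ be a connected neighborhood of $\zeta_2$ whose closure misses $\zeta_1$. Given $\xi,\eta\ne\zeta$, for large $n$ the connected set $k_n^{-1}\cdot V$ contains $\xi$ and $\eta$ but not $\zeta$.

Take any arc in $\partial G$, and join its ends by a second arc avoiding an interior point of the first. The union contains a simple closed curve $\Gamma$. Suppose that some $\zeta\in\partial G$ lies outside $\Gamma$. Choose an arc from $\zeta$ that meets $\Gamma$ only at its endpoint $\xi$. Then choose an arc from $\zeta$ in $\partial G\setminus\{\xi\}$ that meets $\Gamma$ only at its endpoint $\eta$. Their union contains an arc from $\xi$ to $\eta$ whose interior misses $\Gamma$. Together with the two arcs of $\Gamma$, this gives three arcs from $\xi$ to $\eta$ with disjoint interiors, contrary to Lemma~\ref{lem:separate}. Hence $\partial G=\Gamma$.
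\end{proof}

\subsection{Orientability and the Fuchsian quotient}
We use the convergence group theorem in the following form.

\begin{thm}[\cite{Tukia,Gabai,CJ}]\label{thm:convergence}
Suppose that the boundary of a word-hyperbolic group is a circle, and that the boundary action preserves orientation. Then this action has finite kernel, and its image is isomorphic to a cocompact Fuchsian group.
\end{thm}

\begin{prop}\label{prop:fuchs}
Under Hypothesis~\ref{hyp:main}, the group $G$ satisfies alternative~\eqref{p:fuchs} of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Suppose that some element of $G$ reverses the orientation of $\partial G$. Equivariance gives $\deg\Omega=-\deg\Omega$, so $\Omega$ lifts to a map $\widetilde\Omega$ from $S^1$ to the universal cover $\R$ of $\partial G$. The boundary action of each $k\in G$ has a lift $\tilde k$ with $\tilde k\circ\widetilde\Omega=\widetilde\Omega\circ k$. This lift preserves the compact interval $\widetilde\Omega(S^1)$. The endpoints of that interval therefore project to a finite $G$--invariant subset of $\partial G$, contrary to minimality.

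By Theorem~\ref{thm:convergence}, there is a finite normal subgroup $Z$ such that $G/Z$ is a cocompact Fuchsian group. The rotation number embeds $Z$ in $\R/\Z$ and is invariant under conjugation. Hence $Z$ is cyclic and central.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Suppose that the given group $G$ is not virtually free. By Proposition~\ref{prop:vfree}, it has a finitely generated one-ended subgroup. By Proposition~\ref{prop:dyn}, a conjugate of $G$ satisfies Hypothesis~\ref{hyp:main}. Proposition~\ref{prop:fuchs} then gives alternative~\eqref{p:fuchs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups in~\eqref{p:free} and~\eqref{p:fuchs} are word-hyperbolic, so they do not contain $\Z^2$. Those in~\eqref{p:fuchs} are one-ended, and those in~\eqref{p:free} are not. Hence the alternatives are mutually exclusive.

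Suppose that $G$ satisfies neither~\eqref{p:free} nor~\eqref{p:fuchs}. By Theorem~\ref{thm:cyclic}, either $G$ is abelian of rank at least two, or it has a noncyclic point stabilizer. In both cases $G$ contains $\Z^2$ and is not acylindrically hyperbolic. In the first case this holds because $G$ contains no $F_2$, and in the second it is Proposition~\ref{prop:stab}. By Theorem~\ref{thm:stallings}, $G$ is one-ended, so~\eqref{p:z2} holds.
\end{proof}

\end{document}
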